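# The Shamai–Laroia Bound Fails at Low SNR and Holds Above a Universal Threshold Under QAM/PSK Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper answers a question left open by the work on the Shamai–Laroia (SL) conjecture of 1996: *Is there a constellation, such as BPSK, for which the SL expression is a lower bound on the information rate of every intersymbol interference (ISI) channel?* We first split the moments of the symbols into a Gaussian part and a diagonal excess, and obtain the leading low-SNR term of the gap between the rate and the SL expression. For phase shift keying (PSK) and quadrature amplitude modulation (QAM), this term is governed by the kurtosis and by the $\ell_4$ norm of the auto-correlation sidelobes of the channel. It follows that no finite constellation satisfies the bound, and that PSK and square QAM violate it on *every* ISI channel at low SNR. For BPSK and QPSK, we give a corrected bound that holds at all SNRs and is tight at low SNR. We then prove that the original conjecture is true for PSK and square QAM, on all channels, once the equalizer output SNR times the squared minimum distance exceeds an absolute constant. Finally, we show that some super-Gaussian inputs admit no such threshold.

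## I. Introduction

The rate at which independent symbols from a fixed constellation can be sent over an ISI channel is a basic figure of merit in single-carrier transmission and magnetic recording. No closed form is known for it, so it is either simulated [1] or bounded. The bound of Shamai, Ozarow and Wyner [2] is simple, but loose at low and medium signal-to-noise ratio (SNR).

Shamai and Laroia [3] proposed a much closer expression. They applied the minimum mean-square error decision-feedback equalizer (MMSE-DFE) [4] and treated the residual interference as Gaussian noise. They conjectured that this replacement can only lower the mutual information. Their expression is now widely used, and rigorous substitutes for it have been sought, for example in [5].

The conjecture has since been weakened twice. Abbe and Zheng [6] disproved a strong form, which allows arbitrary interference coefficients, with a perturbed Gaussian input. Carmon and Shamai [7] disproved the original form at low SNR. That result concerns the equalizer output, so it leaves open whether the SL expression bounds the *information rate of the channel*, which is how it is used. For this last form, [7] gives a Monte Carlo counterexample with a highly skewed binary input, and a proof for each fixed channel at sufficiently high SNR. It suggests that the bound may always hold for BPSK, or even for all symmetric inputs. Carmon, Shamai and Weissman [8] base their comparison of single-carrier modulation and OFDM on the SL expression. They report that no symmetric counterexample is known, and ask whether the bound holds for specific inputs.

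We settle this question with an idea from integrated sensing and communications. Liu *et al.* [9] wrote the fourth-moment matrix of independent symbols as a Gaussian part plus a diagonal part proportional to the excess kurtosis. The modulation basis then affects the average integrated sidelobe level only through an $\ell_4$ norm. We apply the same decomposition to mutual information, with the channel in place of the basis. The SL expression accounts for the mainlobe of the channel auto-correlation function (ACF), and omits the $\ell_4$ norm of its sidelobes. Our contributions are as follows.

- We derive the leading low-SNR term of the gap between the information rate and the SL expression, for every finite constellation and every channel.
- We prove that no finite constellation satisfies the bound on all channels. PSK and square QAM violate it on every ISI channel at low SNR.
- For BPSK and QPSK, we prove that the bound holds at every SNR after an explicit $\ell_4$ correction. For BPSK, the worst violation is of order exactly $\gamma^3$ as the equalizer output SNR $\gamma$ tends to zero.
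- We prove the original conjecture, and its strong form, for PSK and square QAM whenever $\gamma d^2$ exceeds an absolute constant, where $d$ is the minimum distance. In contrast, sparse on-off keying violates the bound at arbitrarily large $\gamma$.

Sec. II introduces the model. Secs. III and IV treat low and high SNR, respectively. Sec. V evaluates the gap for common constellations, and Sec. VI concludes.

*Notations*: Bold letters denote vectors and matrices, and $j=\sqrt{-1}$. Logarithms are natural, $H(\cdot)$ is entropy, and $D(\cdot\|\cdot)$ is relative entropy. We write $g\sim\mathcal{CN}(0,1)$, $\xi\sim\mathcal N(0,1)$, and $\varepsilon,\varepsilon_k$ for independent uniform signs. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

## II. System Model

### A. Signal Model

Consider the channel

$$y_n=\sqrt\rho\sum_{l=0}^{L}h_ls_{n-l}+z_n,\qquad \sum_{l=0}^L|h_l|^2=1, \tag{1}$$

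where the $z_n\sim\mathcal{CN}(0,1)$ are i.i.d. and independent of the symbols. Its aperiodic ACF is

$$r_l=\sum_m h_m^*h_{m+l}=r_{-l}^*,\qquad r_0=1 .$$

The channel *has ISI* if at least two taps are nonzero. In that case $r_l\ne0$ for some $l\ge1$.

**Assumption 1 (Normalization).** The symbols are i.i.d. on a finite set $\mathcal S\subset\mathbb C$, with $\mathbb E(s)=0$ and $\mathbb E(|s|^2)=1$.

We denote the kurtosis by $\mu_4=\mathbb E(|s|^4)$ and the minimum distance by $d$.

**Definition 1 (Standard Constellation).** A standard constellation is equiprobable $2^m$-PSK with $m\ge2$, or equiprobable square $4^m$-QAM with $m\ge1$.

In the *real model*, the symbols $x_n$ and the taps are real, and the noise is $\mathcal N(0,1)$. Sending $s=(x+jx')/\sqrt2$ through (1), with $x'$ an independent copy of $x$, doubles every rate below and leaves every SNR unchanged. Results for QPSK and square QAM therefore include BPSK and $2^m$-ary pulse amplitude modulation in the real model.

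### B. Information Rate and Equalization

We use the following standard facts [3], [4], [8]. The information rate is

$$\mathcal I=\lim_{n\to\infty}\tfrac1n I(s_{1-L}^n;y_1^n)=I(s_0;y_{-\infty}^{\infty}\mid s_{-\infty}^{-1}). \tag{2}$$

For Gaussian symbols it equals $\log(1+\gamma)$, where

$$\log(1+\gamma)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\Big(1+\rho\Big|\sum_lh_le^{-jl\theta}\Big|^2\Big)d\theta .$$

Let $\mathbf T=(r_{i-k})_{i,k\ge0}$ and $\mathbf K=(\mathbf I+\rho\mathbf T)^{-1}$. The matrix $\mathbf K$ is the error covariance of the linear MMSE estimate of $(s_k)_{k\ge0}$ from the outputs and the past symbols. Szegő's formula gives $K_{0,0}=1/(1+\gamma)$. The unbiased MMSE-DFE output is $s_0+w$, with

$$w=-\frac1\gamma\sum_{k\ge1}c_ks_k+\tilde z,\qquad c_k=\frac{K_{0,k}}{K_{0,0}},\qquad \mathbb E(|w|^2)=\frac1\gamma . \tag{3}$$

Here $\tilde z$ is circular Gaussian and independent of the symbols.

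### C. The Shamai–Laroia Bound

Let $w_G\sim\mathcal{CN}(0,1/\gamma)$ be independent of $s_0$, and define

$$I_{\rm MMSE}=I(s_0;s_0+w),\qquad I_{\rm SL}=I(s_0;s_0+w_G).$$

By (2), $\mathcal I\ge I_{\rm MMSE}$. The *original conjecture* is $I_{\rm MMSE}\ge I_{\rm SL}$. Its *strong form* allows arbitrary coefficients $c_k$ in (3). The *SL bound* is the weakest of the three statements, namely $\mathcal I\ge I_{\rm SL}$.

Our lower bounds use the posterior distribution that would be correct for Gaussian noise. For an equiprobable constellation and $x\in\mathcal S$, put

$$a_e(w)=e^{-\gamma|e|^2+2\gamma\operatorname{Re}(e^*w)},\qquad \ell_x(w)=\log\sum_{e\in\mathcal S-x}a_e(w).$$

Since cross-entropy is at least entropy,

$$H(s_0)-I(s_0;s_0+w)\le\frac1{|\mathcal S|}\sum_{x\in\mathcal S}\mathbb E\,\ell_x(w), \tag{4}$$

with equality for $w=w_G$. We also write $\psi(u)=\log(1+e^{-2u})$.

## III. The Low-SNR Case

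### A. Main Results

Define the excess moments

$$\kappa_{p,q}=\mathbb E(s^ps^{*q})-\mathbb E(g^pg^{*q}).$$

Let $\nu\ge2$ be the least value of $p+q$ for which some $\kappa_{p,q}\ne0$. It is finite because $s$ is bounded. Set

$$P(a)=\frac12\sum_{p+q=\nu}\frac{|\kappa_{p,q}|^2}{p!\,q!}\,a^pa^{*q},\qquad a\in\mathbb C. \tag{5}$$

Since $|\kappa_{p,q}|=|\kappa_{q,p}|$, the function $P$ is real and $P(a^*)=P(a)$. Moreover, $P(a)>0$ for real $a>0$.

**Proposition 1.** *Let $\mathbf H$ be a fixed finite matrix and let $\mathbf B=\mathbf H^H\mathbf H$. As $\rho\to0$,*

$$I(\mathbf s;\sqrt\rho\,\mathbf H\mathbf s+\mathbf z)=\log\det(\mathbf I+\rho\mathbf B)-\rho^\nu\sum_{i,k}P(B_{i,k})+o(\rho^\nu). \tag{6}$$

*Proof.* See Appendix A. ∎

The scalar case of (6) is a known type of moment-matching expansion [10], [11]. The next result passes to the information rate.

**Proposition 2.** *For every constellation and every fixed channel, as $\rho\to0$,*

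$$I_{\rm SL}-\mathcal I=2\rho^\nu\sum_{l=1}^{L}P(r_l)+o(\rho^\nu). \tag{7}$$

*Proof.* See Appendix B. ∎

### B. Failure of the Bound

**Theorem 1 (No Constellation Satisfies the SL Bound).** *For every finite constellation, in the complex or the real model, the channel $h_0=h_1=1/\sqrt2$ has $\mathcal I<I_{\rm SL}$ for all sufficiently small $\rho>0$.*

*Proof.* Here $r_1=1/2$ and $P(1/2)>0$. Apply (7). ∎

For the constellations used in practice, the choice of channel does not matter.

**Corollary 1 (Failure on Every ISI Channel).** *For every standard constellation,*

$$I_{\rm SL}-\mathcal I=\rho^4\sum_{l=1}^L\left[\frac{(\mu_4-2)^2}{4}|r_l|^4+\frac{|\mathbb E(s^4)|^2}{12}\operatorname{Re}(r_l^4)\right]+o(\rho^4). \tag{8}$$

*The sum is at least $\frac16(\mu_4-2)^2\sum_{l\ge1}|r_l|^4$. Hence $\mathcal I<I_{\rm SL}$ on every channel with ISI, for all sufficiently small $\rho>0$. For BPSK in the real model,*

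$$I_{\rm SL}-\mathcal I=\frac{\rho^4}{6}\sum_{l=1}^Lr_l^4+o(\rho^4).$$

*Proof.* The law of $s$ is invariant under multiplication by $j$, so $\kappa_{p,q}=0$ unless $p\equiv q \pmod 4$. Also $\kappa_{1,1}=0$, $\kappa_{2,2}=\mu_4-2$ and $\kappa_{4,0}=\mathbb E(s^4)$.

For PSK, $\mu_4=1$ and $|\mathbb E(s^4)|\le1$. For square $M$-QAM,

$$|\mathbb E(s^4)|=2-\mu_4=\frac{3(M+1)}{5(M-1)}>0 .$$

In both cases $\nu=4$ and $|\mathbb E(s^4)|\le2-\mu_4$, so the claims follow from (5) and (7). The BPSK formula is half of the QPSK formula. ∎

**Remark 1:** For real symmetric inputs with nonzero excess kurtosis, a fourth-order loss was found in [7] for $I_{\rm MMSE}$. It could have been a loss of the equalizer alone. Proposition 2 shows that it persists under optimal detection. Unlike in the sidelobe formula of [9], the excess kurtosis enters (8) squared, so its sign is irrelevant here.

### C. A Corrected Bound

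**Theorem 2 (The SL Bound with an $\ell_4$ Correction).** *For QPSK, on every channel and at every SNR,*

$$\mathcal I\ge I_{\rm MMSE}\ge I_{\rm SL}-\sum_{k\ge1}\left[\frac{|c_k|^4}{4}+\frac{\operatorname{Re}(c_k^4)}{12}\right]. \tag{9}$$

*For BPSK in the real model, the correction is $\frac16\sum_{k\ge1}c_k^4$. On every fixed channel, the correction equals $I_{\rm SL}-\mathcal I$ up to $o(\rho^4)$ as $\rho\to0$.*

*Proof.* We use a comparison in the manner of Eaton [12]. Suppose that $f$ has polynomial growth and $f^{(4)}\ge0$. The function $t\mapsto f(u+\sqrt t)+f(u-\sqrt t)$ has derivative

$$\frac12\int_0^1\big[f''(u+\tau\sqrt t)+f''(u-\tau\sqrt t)\big]d\tau .$$

This is nondecreasing in $t$, because $f''$ is convex. Jensen's inequality therefore gives $\mathbb Ef(u+b\varepsilon)\le\mathbb Ef(u+b\xi)$.

Now $\psi^{(4)}=4\operatorname{sech}^2-6\operatorname{sech}^4\ge-2$, so we may take $f(u)=\psi(u)+u^4/12$. This yields

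$$\mathbb E\psi(u+b\varepsilon)\le\mathbb E\psi(u+b\xi)+b^4/6. \tag{10}$$

For QPSK, $\ell_x(w)$ is a sum of two terms $\psi(\gamma+S)$. In each term, $S$ has variance $\gamma$. It consists of a Gaussian variable and independent signs with weights $\operatorname{Re}c_k$ and $\operatorname{Im}c_k$. Replace the signs by Gaussians one at a time using (10), and pass to the limit, which is allowed since $\psi$ is Lipschitz. By (4), the total loss is at most

$$\frac13\sum_k\big[(\operatorname{Re}c_k)^4+(\operatorname{Im}c_k)^4\big],$$

which is the correction in (9).

Finally, $\mathbf K=\mathbf I-\rho\mathbf T+O(\rho^2)$ in operator norm. Hence $(c_k)_{k\ge1}=-\rho(r_k^*)_{k\ge1}+O(\rho^2)$ in $\ell_2$, and tightness follows from (8). ∎

On a fixed channel the violation has order $\gamma^4$. Long channels make it larger.

**Corollary 2 (Worst-Case Violation).** *For BPSK in the real model, let $V(\gamma_0)$ be the supremum of $I_{\rm SL}-\mathcal I$ over all channels and SNRs with $\gamma\le\gamma_0$. For all sufficiently small $\gamma_0$,*

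$$c\,\gamma_0^3\le V(\gamma_0)\le\gamma_0^3/6 .$$

*Proof.* See Appendix C. ∎

## IV. The High-SNR Case

### A. Main Results

At high SNR, the loss in (4) is dominated by pairs of nearest neighbors. For these pairs, the negative excess kurtosis of the interference becomes a gain, again measured by an $\ell_4$ norm. Let

$$\mathcal E(\Gamma)=\mathbb E\psi(\Gamma+\sqrt\Gamma\xi),$$

which is the conditional entropy of a BPSK symbol in real Gaussian noise at SNR $\Gamma$.

**Proposition 3.** *Let $S=\sum_kb_k\varepsilon_k+\sigma\xi$ be a finite sum with $\sum_kb_k^2+\sigma^2=\Gamma$, and let $Q=\sum_kb_k^4$. If $\Gamma$ exceeds an absolute constant, then*

$$\mathcal E(\Gamma)-\mathbb E\psi(\Gamma+S)\ge c\min(Q,1)\,\Gamma^{-1/2}e^{-\Gamma/2}. \tag{11}$$

*Proof.* See Appendix D. ∎

The factor $\min(Q,1)$ matters. It makes the gain comparable with all remaining errors, however close to Gaussian the interference is.

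### B. Validity of the Bound

**Theorem 3 (The SL Conjecture Above a Universal Threshold).** *There is an absolute constant $\Gamma_0$ with the following property. Take any standard constellation, and let $w=\sum_{k\ge1}\alpha_ks_k+\tilde z$, where the $\alpha_k$ are arbitrary, $\tilde z$ is independent circular Gaussian noise, and $\mathbb E(|w|^2)=1/\gamma$. If $\gamma d^2\ge\Gamma_0$, then*

$$I(s_0;s_0+w)\ge I(s_0;s_0+w_G).$$

*In particular, $\mathcal I\ge I_{\rm MMSE}\ge I_{\rm SL}$ on every channel with $\gamma d^2\ge\Gamma_0$.*

*Proof.* We write the interference as a sum of independent signs, apply Proposition 3 to the nearest neighbors, and show that the other terms in (4) are exponentially smaller. See Appendix E. ∎

**Remark 2:** The high-SNR theorem of [7] covers all inputs of finite entropy, but it gives only $\mathcal I\ge I_{\rm SL}$, with a threshold that depends on the channel. For standard constellations, Theorem 3 gives the strong form, and $\Gamma_0$ depends on neither the channel nor the constellation order.

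Such uniformity is not available for general inputs. Consider on-off keying in the real model: two points with probabilities $p$ and $1-p$, normalized as in Assumption 1, so that $d^2=1/(p(1-p))$. For $p\le1/8$, its kurtosis $d^2-3$ exceeds the real Gaussian value $3$.

**Theorem 4 (No Threshold for Sparse Inputs).** *For on-off keying with $0<p\le1/8$, there are finite-length channels with arbitrarily large $\gamma$ and $\mathcal I<I_{\rm SL}$.*

*Proof.* See Appendix F. ∎

## V. Numerical Values

For real taps, (8) reads $I_{\rm SL}-\mathcal I=A\rho^4\sum_{l\ge1}r_l^4+o(\rho^4)$. Table I lists $A$, evaluated from the closed form.

**TABLE I.** Leading coefficient of the violation, in nats

| Constellation | $\mu_4$ | $\lvert\mathbb E(s^4)\rvert$ | $A$ |
|---|---|---|---|
| QPSK | 1 | 1 | 1/3 |
| $2^m$-PSK, $m\ge3$ | 1 | 0 | 1/4 |
| 16-QAM | 1.32 | 0.68 | 0.154 |
| 64-QAM | 1.381 | 0.619 | 0.128 |
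| 256-QAM | 1.395 | 0.605 | 0.122 |

For BPSK on the channel of Theorem 1, the leading term is $\rho^4/96$. At $\rho=-10$ dB this is about $10^{-6}$ nat, which helps explain why simulations have not revealed the violation.

## VI. Conclusions

The SL expression is not a universal lower bound on the information rate for any finite constellation. For standard PSK and QAM, it fails on every ISI channel at low SNR, by an amount set by the kurtosis and the $\ell_4$ norm of the channel sidelobes. For the same constellations, the original conjecture holds on all channels once $\gamma d^2$ exceeds an absolute constant. We have not computed this constant, and we do not locate the largest $\gamma$ at which a violation occurs. Finding that value for BPSK is a natural next problem.

## Appendix A: Proof of Proposition 1

Let $\mathbf v=\mathbf H\mathbf s$ and $\mathbf u=\mathbf H\mathbf g$, where $\mathbf g$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Let $\phi$ be the law of $\mathbf z$, and put

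$$E_{\mathbf a}(\mathbf y)=\exp\big(2\sqrt\rho\operatorname{Re}(\mathbf a^H\mathbf y)-\rho\|\mathbf a\|^2\big).$$

The outputs for the inputs $\mathbf s$ and $\mathbf g$ have densities $f=\mathbb E(E_{\mathbf v})$ and $f_G=\mathbb E(E_{\mathbf u})$ with respect to $\phi$. They have the same Hermitian covariance. Therefore

$$\log\det(\mathbf I+\rho\mathbf B)-I(\mathbf s;\sqrt\rho\,\mathbf H\mathbf s+\mathbf z)=\int f\log\frac f{f_G}\,d\phi=:\Delta .$$

Since $\int E_{\mathbf a}E_{\mathbf a'}\,d\phi=\exp(2\rho\operatorname{Re}(\mathbf a^H\mathbf a'))$, the Hermite expansion of $f-f_G$ is $\sum_n\rho^{n/2}F_n$, where

$$\|F_n\|_{L^2(\phi)}^2=\frac{2^n}{n!}\big\|\mathbb E(\mathbf v^{\otimes n})-\mathbb E(\mathbf u^{\otimes n})\big\|^2 .$$

Here vectors are regarded as real. These norms grow at most geometrically in $n$, and they vanish for $n<\nu$. Hence $\rho^{-\nu/2}(f-f_G)\to F_\nu$ in $L^2(\phi)$.

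At order $\nu$, a monomial that involves two or more symbols factors into lower moments, and these are Gaussian. So only the diagonal part survives, as in [9]. Writing $\mathbf h_i$ for the columns of $\mathbf H$,

$$\mathbb E(\mathbf v^{\otimes\nu})-\mathbb E(\mathbf u^{\otimes\nu})=\sum_i\int(\mathbf h_ix)^{\otimes\nu}\,d\delta(x),$$

where $\delta$ is the law of $s$ minus the law of $g$. The binomial theorem now gives

$$\|F_\nu\|^2=\frac1{\nu!}\sum_{i,k}\iint\big(2\operatorname{Re}(x^*B_{i,k}x')\big)^\nu d\delta(x)\,d\delta(x')=2\sum_{i,k}P(B_{i,k}).$$

Finally, with $t=f/f_G$,

$$\Delta=\int(f-f_G)^2\,\omega\,d\phi,\qquad \omega=\frac{t\log t-t+1}{(t-1)^2f_G}.$$

We have $0\le t\log t-t+1\le(t-1)^2$, and Jensen's inequality gives $f_G\ge e^{-\rho\|\mathbf H\|_F^2}$. Thus $\omega$ is uniformly bounded for $\rho\le1$. It tends to $1/2$ pointwise, because $f,f_G\to1$. Hence $\Delta/\rho^\nu\to\|F_\nu\|^2/2$, which is (6). ∎

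## Appendix B: Proof of Proposition 2

Fix $m=(\nu+1)L$. By (2) and the independence of the symbols,

$$I(s_0;y_0^m\mid s_{-\infty}^{-1})\le\mathcal I\le I(s_0;y_{-\infty}^\infty\mid s_{-\infty}^{-1},s_{m+1}^\infty). \tag{12}$$

After the known symbols are subtracted, each side is $I(s_0;\mathbf y)$ for a finite channel with inputs $s_0,\dots,s_m$. Let $\mathbf B$ be its Gram matrix. For the right side, $\mathbf B$ is the leading section of $\mathbf T$. For the left side, it differs from that section only in entries whose two indices both exceed $m-L$. In both cases $B_{i,k}=0$ for $|i-k|>L$, and row $0$ agrees with that of $\mathbf T$.

The chain rule gives $I(s_0;\mathbf y)=I(s_0^m;\mathbf y)-I(s_1^m;\mathbf y\mid s_0)$. The second term corresponds to $\mathbf B$ with row and column $0$ deleted. Applying (6) to both terms, together with Cramer's rule, yields

$$I(s_0;\mathbf y)=-\log\big[(\mathbf I+\rho\mathbf B)^{-1}\big]_{0,0}-\rho^\nu\Big[P(1)+2\sum_{l=1}^LP(r_l)\Big]+o(\rho^\nu).$$

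For $n\le\nu$, the entry $[\mathbf B^n]_{0,0}$ involves only indices up to $\nu L=m-L$, so it equals $[\mathbf T^n]_{0,0}$. By the Neumann series, the first term is therefore

$$-\log K_{0,0}+O(\rho^{\nu+1})=\log(1+\gamma)+O(\rho^{\nu+1}).$$

Both sides of (12) thus have the same expansion, and

$$\mathcal I=\log(1+\gamma)-\rho^\nu\Big[P(1)+2\sum_{l=1}^LP(r_l)\Big]+o(\rho^\nu).$$

The scalar case of (6) gives $I_{\rm SL}=\log(1+\gamma)-\gamma^\nu P(1)+o(\gamma^\nu)$. Since $\gamma=\rho+O(\rho^2)$, subtraction proves (7). ∎

## Appendix C: Proof of Corollary 2

*1) Upper bound:* By (3), $\sum_{k\ge1}c_k^2\le\gamma$. Revealing $s_0,\dots,s_{k-1}$ can only reduce the linear estimation error of $s_k$, so stationarity gives $K_{k,k}\ge K_{0,0}$. Since $\mathbf I-\mathbf K$ is positive semidefinite,

$$|K_{0,k}|^2\le(1-K_{0,0})(1-K_{k,k})\le(1-K_{0,0})^2 .$$

Thus $|c_k|\le\gamma$ and $\sum_{k\ge1}c_k^4\le\gamma^3$. Apply Theorem 2.

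*2) Lower bound:* Let $N=\lceil1/\gamma_0\rceil$, and take

$$y_n=\frac1N\sum_{l=0}^{N-1}x_{n-l}+z_n .$$

Then $\gamma\le\rho=1/N\le\gamma_0$ by Jensen's inequality. Consider the statistics

$$Z_i=N^{-1/2}\sum_{n=2iN+1}^{2iN+N}y_n .$$

They use disjoint symbols and noise samples, so they are independent. Each has the law of $Z=\sum_{|k|<N}\beta_k\varepsilon_k+\xi$, where $\beta_k=N^{-3/2}(N-|k|)$. These weights satisfy $\sum_k\beta_k^2\le1$ and $\sum_k\beta_k^4\ge2/(5N)$.

Let $Z_G$ be the same statistic for Gaussian symbols. For $|\beta|\le1$ we have $0<\cos\beta\le e^{-\beta^2/2-\beta^4/12}$. Hence

$$\mathbb E\cos Z_G-\mathbb E\cos Z\ge e^{-1}\big(1-e^{-1/(30N)}\big),$$

and Pinsker's inequality gives $D(Z\|Z_G)\ge c/N^2$.

The difference $\frac12\log(1+\gamma)-\mathcal I$ is the relative entropy rate of the output with respect to its Gaussian counterpart. By data processing, it is at least $D(Z\|Z_G)/(2N)\ge c/N^3$. On the other hand, (6) gives $\frac12\log(1+\gamma)-I_{\rm SL}\le C/N^4$. The claim follows for large $N$. ∎

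## Appendix D: Proof of Proposition 3

We may assume $b_k>0$. For $0<\operatorname{Re}\zeta<2$, we have the classical Mellin integral

$$\int_{\mathbb R}e^{\zeta u}\psi(u)\,du=\frac{\pi}{\zeta\sin(\pi\zeta/2)} .$$

Invert it on the line $\zeta=1+jy$ and take expectations. For every real $\tau$,

$$\mathbb E\psi(\Gamma+S+\tau)=\frac{e^{-\Gamma/2}}2\int_{\mathbb R}\frac{e^{-\Gamma y^2/2-\zeta\tau}R(y)}{\zeta\cosh(\pi y/2)}\,dy,\qquad R(y)=\prod_k\frac{\cosh(b_k\zeta)}{e^{b_k^2\zeta^2/2}}. \tag{13}$$

For Gaussian $S$ we have $R=1$, and so

$$\mathcal E(\Gamma)=(1+o(1))\sqrt{\pi/(2\Gamma)}\,e^{-\Gamma/2}\qquad(\Gamma\to\infty). \tag{14}$$

Put $\lambda(b)=b^2/2-\log\cosh b$ and $\Lambda=\sum_k\lambda(b_k)$. Since $\lambda(b)\ge c\min(b^4,b^2)$, we have $\Lambda\ge c\min(Q,\sqrt Q)$.

*1) Large $Q$:* Suppose that $Q\ge\Gamma^{1/8}$. The inequality $\psi(u)\le e^{-u}$ gives

$$\mathbb E\psi(\Gamma+S)\le e^{-\Gamma/2-\Lambda}\le e^{-\Gamma/2-c\Gamma^{1/16}} .$$

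For large $\Gamma$ this is at most $\mathcal E(\Gamma)/2$, which proves (11).

From now on $Q<\Gamma^{1/8}$, so that $Q\le\Gamma^{1/8}\min(Q,1)$. By (13), the left side of (11) equals $\frac12e^{-\Gamma/2}$ times

$$\int_{\mathbb R}\frac{e^{-\Gamma y^2/2}(1-R(y))}{\zeta\cosh(\pi y/2)}\,dy. \tag{15}$$

*2) Central range:* Let $|y|\le\Gamma^{-1/4}$. Then $|b_ky|\le1$ and $Q|y|\le1$. On the strip $|\operatorname{Im}v|\le1$, the function $\lambda$ is analytic and

$$|\lambda'(v)|=|v-\tanh v|\le C|v|^3 .$$

Hence $|\lambda(b_k\zeta)-\lambda(b_k)|\le Cb_k^4|y|$, and

$$1-R(y)=1-e^{-\Lambda}+O(Q|y|).$$

Here $1-e^{-\Lambda}\ge c\min(Q,1)$, whereas $Q|y|\le\Gamma^{-1/8}\min(Q,1)$. This range therefore contributes

$$(1+o(1))(1-e^{-\Lambda})\sqrt{2\pi/\Gamma}$$

to (15), uniformly in the coefficients.

*3) Outer range:* Put

$$U_k=\cosh(b_k\zeta)e^{-b_k^2/2},\qquad V_k=e^{b_k^2(\zeta^2-1)/2}.$$

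Both have modulus at most $1$, and

$$e^{-\Gamma y^2/2}|1-R(y)|=e^{-\sigma^2y^2/2}\Big|\prod_kV_k-\prod_kU_k\Big|. \tag{16}$$

We have $|U_k-V_k|\le Cb_k^4|\zeta|^4$. For $b_k\le1$, this follows from Taylor's theorem, because $\varepsilon$ and $\xi$ share three moments. For $b_k>1$, it follows from $|U_k-V_k|\le2$. Telescoping thus bounds (16) by $CQ|\zeta|^4$ for all $y$.

For $|y|\le\Gamma^{1/4}$, the other factors give additional decay. Indeed, $|V_i|=e^{-b_i^2y^2/2}$, and if $b_i\le1/|\zeta|$ then

$$|U_i|^2\le1-\frac{\sin^2(b_iy)}{\cosh^2b_i}\le e^{-cb_i^2y^2}.$$

The indices with $b_i>1/|\zeta|$ carry variance at most $Q|\zeta|^2$. The index omitted in a telescoping term carries at most $\sqrt Q$. For large $\Gamma$, these two amounts total at most $\Gamma/2$. So (16) is at most $CQ|\zeta|^4e^{-c\Gamma y^2}$.

Use this estimate for $\Gamma^{-1/4}<|y|\le\Gamma^{1/4}$, and use the growth of $\cosh(\pi y/2)$ for $|y|>\Gamma^{1/4}$. The outer range contributes at most

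$$CQe^{-c\Gamma^{1/4}}=o\big(\min(Q,1)\,\Gamma^{-1/2}\big)$$

in modulus. Together with the central range, this proves (11). ∎

## Appendix E: Proof of Theorem 3

Put $\Gamma=\gamma d^2/2$. By (4), it suffices to prove $\mathbb E\ell_x(w)\le\mathbb E\ell_x(w_G)$ for each $x\in\mathcal S$ when $\Gamma$ is large.

*1) Reduction to signs:* A square QAM symbol is a weighted sum of independent QPSK symbols. A PSK symbol is a QPSK symbol times an independent random phase, and we condition on these phases. We may also assume that the sum is finite: replace its tail by a circular Gaussian variable of the same power, and pass to the limit, since $\ell_x$ is Lipschitz. Thus

$$w=\sum_iv_i\varepsilon_i+\tilde z,$$

where the coefficients come in pairs $(v,jv)$. For every $t\in\mathbb C$, the variable $\operatorname{Re}(t^*w)$ has variance $|t|^2/(2\gamma)$. Set

$$\bar Q=(\gamma d)^4\sum_i|v_i|^4\le4\Gamma^2 .$$

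Let $\mathcal A=\{e\in\mathcal S-x:|e|=d\}$. This set has between one and four elements. Every other nonzero $e\in\mathcal S-x$ satisfies $|e|^2\ge2d^2$. Write

$$\ell_x(w)=\sum_{e\in\mathcal A}\log(1+a_e(w))+m(w).$$

*2) Nearest neighbors:* For $e\in\mathcal A$, we have $\log(1+a_e(w))=\psi(\Gamma+S)$, where $S=-\gamma\operatorname{Re}(e^*w)$ has variance $\Gamma$. Because the coefficients come in pairs, the parameter $Q$ of this sum is at least $\bar Q/4$. Hence $\min(Q,1)\ge\bar Q/(16\Gamma^2)$ for $\Gamma\ge1$. By Proposition 3, replacing $w$ by $w_G$ increases the expectation of the nearest-neighbor sum by at least

$$c\,\bar Q\,\Gamma^{-5/2}e^{-\Gamma/2}. \tag{17}$$

*3) Derivatives of the remainder:* We claim that the fourth derivative of $m$ along any $v\in\mathbb C$ satisfies

$$|\partial_v^4m|\le C\gamma^4|v|^4\Bigg[\sum_{|e|>d}|e|^4a_e^{1/2}+d^4\sum_{\substack{e,e'\in\mathcal A\\ e\ne e'}}(a_ea_{e'})^{1/4}\Bigg]. \tag{18}$$

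Take $|v|=1$ and fix $w$. Then $\partial_v^4\ell_x$ is $(2\gamma)^4$ times the fourth cumulant of $\operatorname{Re}(e^*v)$ under the probabilities $\pi_e\propto a_e$. Let $e_0$ maximize $a_e$ over $\mathcal A$. The same formula holds for $\log(1+a_{e_0})$, with $\pi$ conditioned on $\{0,e_0\}$. Put

$$T=\sum_{e\notin\{0,e_0\}}\pi_e|e|^4 .$$

For $1\le n\le4$, the $n$th moments under these two laws differ by at most $2d^{n-4}T$. If $T\le d^4$, all these moments are $O(d^n)$, so the fourth cumulants differ by $O(T)$. If $T>d^4$, each fourth cumulant is itself $O(T)$.

Every other term $\log(1+a_e)$ with $e\in\mathcal A$ has fourth derivative $O(\gamma^4d^4\min(1,a_e))$. Finally, $\pi_e\le\min(1,a_e)\le a_e^{1/2}$ for all $e$, and $a_e^{1/2}\le(a_ea_{e_0})^{1/4}$ for $e\in\mathcal A$. This proves (18).

*4) Expectation of the remainder:* Following Lindeberg's method, replace the signs by standard Gaussian variables one at a time. The first three Taylor terms cancel at each step. What remains is an average of $\eta^4\,\partial_{v_i}^4m(w'+\tau v_i\eta)$, where $\eta\in\{\varepsilon,\xi\}$, $0\le\tau\le1$, and $w'$ is the sum of the other terms.

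We use $\cosh b\le e^{b^2/2}$ and $\mathbb E(\xi^4e^{b\xi})=(3+6b^2+b^4)e^{b^2/2}$. They give

$$\mathbb E\Big[\eta^4e^{\operatorname{Re}(t^*(w'+\tau v_i\eta))}\Big]\le3\Big(1+\frac{|t|^2}{2\gamma}\Big)^2e^{|t|^2/(4\gamma)}.$$

Apply this to the two kinds of terms in (18).

- For $a_e^{1/2}$, take $t=\gamma e$. The result is at most $3(1+\gamma|e|^2/2)^2e^{-\gamma|e|^2/4}$. Here $|e|^2\ge2d^2$, and at most $(2n+1)^2$ points satisfy $|e|\le nd$. So the first sum in (18) contributes $O(d^4\Gamma^2e^{-\Gamma})$.
- For $(a_ea_{e'})^{1/4}$, take $t=\gamma(e+e')/2$. Since $|e-e'|\ge d$, we have $|e+e'|^2\le3d^2$. So the second sum contributes $O(d^4\Gamma^2e^{-5\Gamma/8})$.

Summing over the replacement steps yields

$$|\mathbb Em(w)-\mathbb Em(w_G)|\le C\,\bar Q\,\Gamma^2e^{-5\Gamma/8}.$$

This is at most (17) once $\Gamma$ exceeds an absolute constant, which completes the proof. ∎

## Appendix F: Proof of Theorem 4

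Fix $G>0$, and use the real taps $\sqrt\rho\,h_l=\sqrt G\,(1-l/L)$ for $0\le l\le L$. Their first difference is $\sqrt G\,(1,-1/L,\dots,-1/L)$, which has squared norm $G(1+1/L)$.

*1) The information rate:* By (2), $H(x_0)-\mathcal I=H(x_0\mid y_{-\infty}^\infty,x_{-\infty}^{-1})$. Reveal, in addition, $x_0+x_1$ and $x_2^\infty$. With probability $2p(1-p)$, two equally likely hypotheses remain. Their noiseless outputs are at squared distance $d^2G(1+1/L)$. Hence

$$\liminf_{L\to\infty}\big(H(x_0)-\mathcal I\big)\ge2p(1-p)\,\mathcal E(Gd^2/4). \tag{19}$$

*2) The SL expression:* For $\theta\ne0$, the squared frequency response tends to $G/|1-e^{j\theta}|^2$ as $L\to\infty$. Fatou's lemma gives

$$\liminf_{L\to\infty}\log(1+\gamma)\ge\frac1{2\pi}\int_{-\pi}^\pi\log\Big(1+\frac G{|1-e^{j\theta}|^2}\Big)d\theta=\log(1+\gamma_\infty),$$

where

$$\gamma_\infty=\tfrac12\big(G+\sqrt{G^2+4G}\big)=G+1+o(1)\qquad(G\to\infty).$$

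Put $\Gamma=\gamma d^2/4$. In the scalar Gaussian channel, a point of probability $p_x$ contributes $p_x\,\mathbb E\psi(\Gamma+\sqrt\Gamma\xi+\tau)$ to the conditional entropy, where $e^{-\tau}=\sqrt{(1-p_x)/p_x}$. Taking absolute values in (13), with $R=1$, yields

$$H(x_0)-I_{\rm SL}\le2\sqrt{p(1-p)}\,\sqrt{\pi/(2\Gamma)}\,e^{-\Gamma/2}. \tag{20}$$

*3) Comparison:* Combining (14), (19) and (20),

$$\liminf_{G\to\infty}\,\liminf_{L\to\infty}\frac{H(x_0)-\mathcal I}{H(x_0)-I_{\rm SL}}\ge\sqrt{p(1-p)}\,e^{d^2/8}=\frac{e^{d^2/8}}d .$$

The last expression is increasing for $d\ge2$. For $p\le1/8$ we have $d^2\ge64/7$, and $e^{8/7}>3.1>8/\sqrt7$. The ratio therefore exceeds $1$ for all large $G$ and then all large $L$. For these channels $\mathcal I<I_{\rm SL}$, and $\gamma$ is arbitrarily large. ∎
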